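\documentclass[10pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\kb}{\bar k}

\title{\bf Forms of the affine line in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

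\maketitle

\begin{abstract}
Let $k$ be a field of characteristic $2$. We describe all the forms of the
affine line over $k$ by three explicit generators. This completes the
structure theorem proved by Asanuma in odd characteristic. We also determine
which forms have a presentation of Asanuma's type, and we classify the forms
up to isomorphism by induction on their height.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{form of the affine line} over a field $k$ (a \emph{form}, for short)
is a $k$-algebra $A$ such that $A\otimes_k\kb\simeq\kb[t]$. Over a perfect
field every form is a polynomial ring. Over an imperfect field of
characteristic $p$ there are many others. Russell \cite{Rus} classified those
which carry a group structure, together with their torsors. Further families,
such as the forms of small genus, of height one, or of hyperelliptic type,
were studied by Kambayashi, Miyanishi and Takeuchi \cite{KMT}, \cite{KM}. See
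\cite{Ach} for an overview. When $p$ is odd, there is a description of all
the forms. We quote it as it is used in \cite{Sah}, Corollary~3.4.

\begin{theorem}[Asanuma, \cite{Asa}, Theorem 8.1]\label{asanuma}
Let $k$ be a field of characteristic $p>2$. Then any form over $k$ is
isomorphic to
\[
k\bigl[\,t^q,\ \varphi^2g,\ \varphi\,g^{(q+1)/2}\,\bigr]
\]
for some power $q$ of $p$ and some $\varphi,g\in k^{1/q}[t]$.
\end{theorem}

The case $p=2$ has remained open, see the table in the introduction of
\cite{Sah}. It is the subject of the present work. From now on $k$ has
characteristic $2$, and $f'$ denotes the derivative of $f$ with respect to
$t$.

\begin{definition}\label{def-triple}
Let $q\ge4$ be a power of $2$. An \emph{admissible triple of level $q$}
consists of non-zero polynomials $f,\varphi\in k^{1/q}[t]$ and a polynomial
$\rho\in k[t^q]$ such that $f\varphi$ has no multiple root and
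\[
f'=1,\qquad \rho\equiv f^6\varphi'^{\,4}\pmod{f\varphi}.
\]
To such a triple we attach
\begin{equation}\label{eq:gens}
\begin{gathered}
y=f\varphi^2,\qquad w=f^3\varphi'^{\,2},\qquad H=\frac{w^2+yw+\rho}{y^2},\\
z=w+y\,\bigl(H+H^2+H^4+\dots+H^{q/2}\bigr).
\end{gathered}
\end{equation}
\end{definition}

\begin{theorem}\label{main}
Let $k$ be a field of characteristic $2$.
\begin{enumerate}[\rm (1)]
\item For any admissible triple of level $q$, the fraction $H$ is a
polynomial, and $k[t^q,y,z]$ is a form over $k$.
\item Any form over $k$ is isomorphic to one of these algebras. The level
can be taken to be any sufficiently large power of $2$.
\end{enumerate}
\end{theorem}

The congruence in Definition~\ref{def-triple} can be solved explicitly. When
$q$ is a power of $4$, one chooses freely a polynomial $\varphi$ without
multiple roots, an element of $k^{1/2}[t^q]$ prime to $\varphi$, and a
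polynomial in $t^2$ (Proposition~\ref{free}).

\begin{example}
Take $\varphi=1$ and $\rho=0$. Then $z=0$ and we get the algebras
$k[t^q,f]$. These are the plane curves $Y^q=U+G(U^2)$, $G\in k[T]$, among
which are Russell's forms of the additive group.
\end{example}

Let us explain the difference with the odd case. In Theorem~\ref{asanuma} the
third generator is a square root of $g^q\cdot\varphi^2g$, so it is tied to
the other two by a Kummer equation. In characteristic $2$, a general element
$y\in A$ has wild critical points, where
\[
y=c+\alpha s^2+\beta s^3+\cdots
\]
in a local coordinate $s$. Besides the critical value $c$, such a point has a
second invariant $r=\alpha^3/\beta^2$. Our main observation is that both $c$
and $r^2$ are separable over $k$ (Proposition~\ref{rational}), and that there
is no other constraint. The polynomial $\rho$ interpolates the values $r^2$,
and the Kummer equation gives way to the Artin--Schreier equation
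\[
z^2+yz=\rho+H^qy^2 .
\]

One could hope for a simpler answer, in which the exponent $2$ of
Theorem~\ref{asanuma} is just replaced by $3$. We show that the algebras
\begin{equation}\label{eq:tame}
k\bigl[\,t^q,\ \varphi^3g,\ \varphi\,g^{(q+1)/3}\,\bigr],\qquad
q=2\cdot4^m,\quad \varphi,g\in k^{1/q}[t],\quad (\varphi g)'=1,
\end{equation}
are exactly the forms $A$ for which $\Omega_{A/k}$ is a square in $\Pic(A)$.
They are also the forms defined over the subfield $k^2$, and such a form is
then defined over all the $k^{2^n}$ (Theorem~\ref{tame}). Over every local or
global field of characteristic $2$ there are forms which are not of this type
(Remark~\ref{conics}).

\medskip
The list in Theorem~\ref{main} has repetitions. We complement it with a
classification without repetitions, which is recursive. A form $A$ is an
inseparable double cover of the form $B=k[a^2\mid a\in A]$, and we
parametrize the possible covers of a given $B$ by cosets of derivations of
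$B$ (Theorem~\ref{classes}). As an application of Theorem~\ref{main}, we also
obtain in characteristic $2$ the list of the forms of the affine plane which
admit a non-trivial $\mathbb G_a$-action (Corollary~\ref{plane}).

\medskip
The idea of generating a form by $t^q$, a polynomial whose critical values
are all zero, and a third element accounting for the critical points, is
taken from Asanuma's theorem. The fact that a tame function in characteristic
$2$ forces the existence of a theta characteristic is due to Schr\"oer
(\cite{Sch}, Theorem~6.1; see also \cite{KLW}, \S 3). For the existence of
tame functions on proper curves, which is more delicate than the affine
question met here, see \cite{SY} and \cite{KLW}. None of these results is
used in the proofs.

\medskip
The paper is organized as follows. In \S\ref{sect:crit} we study the critical
points of the elements of a form. Theorem~\ref{main} is proved in
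\S\ref{sect:main}. The presentations \eqref{eq:tame} are characterized in
\S\ref{sect:tame}, where we also work out an example. Isomorphism classes are
treated in \S\ref{sect:iso}. In \S\ref{sect:algo} we summarize the
constructions as algorithms.

\medskip
Throughout, $k$ is an \emph{arbitrary field of characteristic $2$}, with
algebraic closure $\kb$ and separable closure $k_s\subseteq\kb$. The letter
$q$ always denotes a power of $2$.

\section{Critical points}\label{sect:crit}

\subsection{Forms as rings of polynomials}\label{sect:basic}

A \emph{form in $\kb[t]$} is a $k$-subalgebra $A\subseteq\kb[t]$ such that
$A\otimes_k\kb\to\kb[t]$ is bijective. By faithfully flat descent, $A$ is a
smooth $k$-algebra of dimension $1$, hence a Dedekind domain, and $A^*=k^*$.
Two forms in $\kb[t]$, one of which contains the other, are equal.

Every form $A$ becomes a polynomial ring over a finite purely inseparable
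extension of $k$ (\cite{Rus}, Lemma~1.1). The \emph{height} of $A$ is the
least $n$ such that $A\otimes_kk^{1/2^n}$ is a polynomial ring. We can then
regard $A$ as a form in $\kb[t]$ with
\[
A\otimes_kk^{1/q}=k^{1/q}[t]\quad\text{for all } q\ge 2^n .
\]
For such $q$, writing $t=\sum c_ia_i$ with $c_i\in k^{1/q}$ and $a_i\in A$,
we see that $t^q\in A$. We will constantly use the fact that
$P^q\in k[t^q]$ for all $P\in k^{1/q}[t]$.

\begin{lemma}\label{generate}
Let $y,z\in k^{1/q}[t]$. Suppose that $y'$ and $z'$ have no common root, and
that $z$ is separable over $k(t^q,y)$. Then $k[t^q,y,z]$ is a form in
$\kb[t]$, and it is the only one containing $t^q$ and $y$.
\end{lemma}

\begin{proof}
Put $u=t^q$, $K=k(u,y)$ and $A=k[u,y,z]$. As $z^q\in k[u]$, the element $z$
is both separable and purely inseparable over $K$, so $z\in K$. As
$y^q\in k[u]$, we have $[K:k(u)]\le q$. Hence $A$ is a finite torsion-free,
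thus free, $k[u]$-module of rank at most $q$.

Let $\tau\in\kb$. The $\kb$-algebra
$\kb[t]/(u-\tau^q)=\kb[t]/(t-\tau)^q$ is generated by any polynomial whose
derivative does not vanish at $\tau$, so by $y$ or by $z$. By Nakayama's
lemma over $\kb[u]$, the map $A\otimes_k\kb\to\kb[t]$ is surjective. Its
target is free of rank $q$ over $\kb[u]$, therefore it is bijective.

A form in $\kb[t]$ which contains $u$ and $y$ is normal, and its fraction
field contains $K$. So it contains $z$, and it is equal to $A$.
\end{proof}

\begin{lemma}\label{interpol}
Let $q\ge2$ and let $g\in k^{1/q}[t]$ be non-zero and without multiple roots.
\begin{enumerate}[\rm (1)]
\item For any root $\tau$ of $g$ and any $P\in k^{1/q}[t]$, we have
$P(\tau)^q\in k_s$.
\item Let $\ell$ be $k$ or $k^{1/2}$, and let $P\in k^{1/q}[t]$. Then $P$ is
congruent modulo $g$ to an element of $\ell[t^q]$ if and only if $P(\tau)$ is
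separable over $\ell$ for all the roots $\tau$ of $g$.
\item The map $k^{1/q}[t^2]\to k^{1/q}[t]/(g)$ is surjective, with kernel
$g^2k^{1/q}[t^2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $g^q=G(t^q)$ with $G\in k[T]$. The roots of $G$ are the $\tau^q$
and they are simple. So $\tau^q\in k_s$, and $P(\tau)^q\in k[\tau^q]$.

(2) The condition is necessary because $\tau^q\in k_s$. Conversely, let $C$
be the polynomial of degree $<\deg G$ such that $C(\tau^q)=P(\tau)$ for all
$\tau$. By Lagrange's formula its coefficients are separable over $\ell$. The
group $\Aut(\kb/k)$ acts trivially on $k^{1/q}$, so it fixes $g$ and $P$,
hence also $C$. Thus $C\in\ell[T]$, and $P\equiv C(t^q)$ modulo $g$.

(3) A polynomial in $t^2$ has only roots of even order. If it is divisible by
$g$, it is therefore divisible by $g^2$, and the quotient is a polynomial in
$t^2$. This gives the kernel. The image then has dimension $\deg g$.
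\end{proof}

\subsection{The invariant \texorpdfstring{$r_\tau(y)$}{r}}

\begin{definition}\label{def-r}
Let $y\in\kb[t]$ and let $\tau\in\kb$ be a \emph{critical point} of $y$, that
is, a root of $y'$. With $s=t-\tau$, write
\[
y=y(\tau)+\alpha s^2+\beta s^3+\cdots .
\]
We say that $\tau$ is \emph{simple} if $\alpha\beta\ne0$. In this case we put
$r_\tau(y)=\alpha^3/\beta^2$.
\end{definition}

The derivative $y'$ is always a square in $\kb[t]$. At a simple critical
point it vanishes to order exactly $2$.

\begin{proposition}\label{rational}
Let $A$ be a form in $\kb[t]$ and let $\tau$ be a critical point of some
$y\in A$ with $y'\ne0$.
\begin{enumerate}[\rm (1)]
\item If $\tau$ is simple, then $y(\tau)\in k_s$, $r_\tau(y)^2\in k_s$, and
$a(\tau)^2\in k_s$ for all $a\in A$.
\item If $y-y(\tau)$ vanishes to odd order at $\tau$, then $a(\tau)\in k_s$
for all $a\in A$.
\end{enumerate}
\end{proposition}

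\begin{proof}
Replacing $A$ with $A\otimes_kk_s$, we can assume that $k=k_s$. Let $x$ be
the image of $\tau$ in $\Spec A$. Its residue field
$\kappa=\{a(\tau)\mid a\in A\}$ is purely inseparable over $k$, and $\tau$ is
the only geometric point above $x$. Let $R$ be the local ring at $x$ of the
zero scheme of $dy\in\Omega_{A/k}$. Then
\[
R\otimes_k\kb=\kb[s]/(s^d),
\]
where $d$ is the order of $y'$ at $\tau$. Note that an element of $R$ which
becomes a scalar in $R\otimes_k\kb$ belongs to $k$.

(1) Here $d=2$. The elements $y$ and $a^2$, for $a\in A$, are scalars modulo
$s^2$. Hence $y(\tau)\in k$ and $\kappa\subseteq k^{1/2}$. Now $\tau$ is a
rational point of the smooth $\kappa$-curve $\Spec(A\otimes_k\kappa)$. Let
$s_1$ be a uniformizer of this curve at $\tau$. We have
\[
y=y(\tau)+\alpha_1s_1^2+\beta_1s_1^3+\cdots,\qquad \alpha_1,\beta_1\in\kappa .
\]
Write $s_1=\lambda s+\cdots$ with $\lambda\in\kb^*$. Since the characteristic
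is $2$, we have $s_1^2\equiv\lambda^2s^2$ and $s_1^3\equiv\lambda^3s^3$ modulo
$s^4$. So $\alpha=\lambda^2\alpha_1$ and $\beta=\lambda^3\beta_1$. Therefore
$r_\tau(y)=\alpha_1^3/\beta_1^2\in\kappa\subseteq k^{1/2}$.

(2) Let $e$ be the order of $y-y(\tau)$. Then $d=e-1$ and $y$ is a scalar
modulo $s^d$, so $y(\tau)\in k$. The local ring at $x$ of $A/(y-y(\tau))$ has
dimension $e$ over $k$. This odd number is a multiple of $[\kappa:k]$, which
is a power of $2$. Hence $\kappa=k$.
\end{proof}

\subsection{Elements with simple critical points}

\begin{lemma}\label{bertini}
Suppose that $k$ is infinite. Let $A$ be a form in $\kb[t]$.
\begin{enumerate}[\rm (1)]
\item There exists $y\in A$ all of whose critical points are simple.
\item Let $L$ be an invertible $A$-module and let $e$ be a basis of
$L\otimes_k\kb$ over $\kb[t]$. Then $L$ contains an element $\varphi e$ with
$\varphi\in\kb[t]$ non-zero and without multiple roots.
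\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $V\subset A$ be a finite-dimensional $k$-subspace such that
$\bar V=V\otimes_k\kb$ contains $t,t^2,t^3$. Denote by $y_i(\tau)$ the
coefficient of $(t-\tau)^i$ in $y$. For each $\tau\in\kb$ the linear forms
$y_1(\tau),y_2(\tau),y_3(\tau)$ on $\bar V$ are independent. So the closed
subset
\[
\{(y,\tau)\in\bar V\times\kb\mid y_1(\tau)=y_2(\tau)y_3(\tau)=0\}
\]
has dimension at most $\dim V-1$, and its projection to $\bar V$ is not
dense. As $k$ is infinite, $V$ is Zariski dense in $\bar V$. Hence some
$y\in V$ lies outside this projection.

(2) Take $V\subset L$ such that $\bar V$ contains $e$ and $te$, and argue in
the same way with the conditions $\varphi(\tau)=\varphi'(\tau)=0$.
\end{proof}

\section{The structure theorem}\label{sect:main}

\subsection{The form attached to an admissible triple}

The next proposition contains Theorem~\ref{main}(1).

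\begin{proposition}\label{construct}
Let $(f,\varphi,\rho)$ be an admissible triple of level $q$, and keep the
notation of \eqref{eq:gens}.
\begin{enumerate}[\rm (1)]
\item We have $H\in k^{1/q}[t]$.
\item We have $z^2+yz=\rho+H^qy^2$.
\item The algebra $k[t^q,y,z]$ is the unique form in $\kb[t]$ containing
$t^q$ and $y$. In particular it does not depend on $\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $f'=1$, we have
\begin{equation}\label{eq:derivs}
y'=\varphi^2,\qquad w'=f^2\varphi'^{\,2}.
\end{equation}

(1) We must show that $y^2$ divides $w^2+yw+\rho$. Let $\tau$ be a root of
$f\varphi$ and let $s=t-\tau$. Since $\rho\in k[t^q]$ with $q\ge4$, we have
\[
\rho\equiv\rho(\tau)=w(\tau)^2\pmod{s^4}.
\]
If $f(\tau)=0$, then $y^2$ has order $2$ at $\tau$, while $w^2$, $yw$ and
$\rho$ have order at least $4$. If $\varphi(\tau)=0$, then $y^2$ has order
$4$ at $\tau$. By \eqref{eq:derivs} we have
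$f^2\varphi'\varphi\equiv w'(\tau)s$ modulo $s^2$. Hence
\[
yw=(f^2\varphi'\varphi)^2\equiv w'(\tau)^2s^2,\qquad
w^2\equiv w(\tau)^2+w'(\tau)^2s^2\pmod{s^4},
\]
and $w^2+yw+\rho\equiv0$ modulo $s^4$.

(2) The sum $\Sigma=H+H^2+H^4+\dots+H^{q/2}$ satisfies
$\Sigma^2+\Sigma=H^q+H$. Therefore
\[
z^2+yz=w^2+yw+y^2(H^q+H)=\rho+H^qy^2 .
\]

(3) We have $\rho,H^q\in k[t^q]$ and $y\neq0$. So (2) is a separable equation
for $z$ over $k(t^q,y)$. Let $\tau$ be a root of $y'=\varphi^2$. As $y$
vanishes to order $2$ at $\tau$, we get
\[
z'(\tau)=w'(\tau)=f(\tau)^2\varphi'(\tau)^2\ne0 .
\]
We conclude with Lemma~\ref{generate}.
\end{proof}

\subsection{The admissible triple attached to a form}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
If $k$ is finite, then every form is a polynomial ring, and $k[t]$ is given
by the triple $(t,1,0)$. Suppose that $k$ is infinite. Let $A$ be a form of
height $n$, embedded in $k^{1/2^n}[t]$ as in \S\ref{sect:basic}. Let
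$q\ge\max\{4,2^{n+1}\}$. Recall that $t^q\in A$.

By Lemma~\ref{bertini}(1), there is $y\in A$ whose critical points are all
simple. Then $y'=\varphi^2$, where $\varphi\in k^{1/q}[t]$ is non-zero and
has no multiple root. The critical values of $y$ belong to $k_s$ by
Proposition~\ref{rational}(1). By Lemma~\ref{interpol}(2), there exists
$c\in k[t^q]\subseteq A$ with $y\equiv c$ modulo $\varphi$. Replace $y$ with
$y-c$. As $q\ge4$, this changes neither $y'$ nor the coefficients
$\alpha,\beta$ of Definition~\ref{def-r}. Now $y$ vanishes to order exactly
$2$ at each root of $\varphi$, so
\[
y=f\varphi^2
\]
with $f\in k^{1/q}[t]$ prime to $\varphi$. From $y'=\varphi^2$ we get $f'=1$.
In particular $f\varphi$ has no multiple root.

Put $w=f^3\varphi'^{\,2}$. At a root $\tau$ of $\varphi$ we have, with
$s=t-\tau$,
\[
y\equiv\bigl(f(\tau)+s\bigr)\varphi'(\tau)^2s^2\pmod{s^4}.
\]
So $\alpha=f(\tau)\varphi'(\tau)^2$, $\beta=\varphi'(\tau)^2$ and
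$r_\tau(y)=w(\tau)$. By Proposition~\ref{rational}(1), $w(\tau)^2\in k_s$. At
the roots of $f$, the polynomial $w$ vanishes. Applying
Lemma~\ref{interpol}(2) with $g=f\varphi$ and $P=w^2$, we find
$\rho\in k[t^q]$ such that $(f,\varphi,\rho)$ is admissible. Since $A$
contains $t^q$ and $y$, it is equal to $k[t^q,y,z]$ by
Proposition~\ref{construct}(3).
\end{proof}

\subsection{Solving the congruence}

By Theorem~\ref{main}(2) it is enough to consider levels which are powers of
$4$.

\begin{proposition}\label{free}
Let $q\ge4$ be a power of $4$ and put $e=2(q-1)/3$. Let
$\varphi\in k^{1/q}[t]$ be non-zero and without multiple roots.
\begin{enumerate}[\rm (1)]
\item Let $\mu\in k^{1/2}[t^q]$ be prime to $\varphi$. Then the conditions
\begin{equation}\label{eq:free}
f'=1,\qquad f\equiv\mu\,\varphi'^{\,e}\pmod\varphi
\end{equation}
have a solution $f\in k^{1/q}[t]$. The other solutions are obtained by adding
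an arbitrary element of $\varphi^2k^{1/q}[t^2]$.
\item Let $f\in k^{1/q}[t]$. There exists $\rho$ such that $(f,\varphi,\rho)$
is admissible of level $q$ if and only if $f$ satisfies \eqref{eq:free} for
some $\mu$ as in {\rm (1)}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The condition $f'=1$ means that $f\in t+k^{1/q}[t^2]$. Apply
Lemma~\ref{interpol}(3).

(2) Under either condition, $f'=1$ and $f$ is prime to $\varphi$. Let us
assume this. For a root $\tau$ of $\varphi$, put
$m_\tau=f(\tau)/\varphi'(\tau)^e\in\kb^*$. As $\varphi'$ is invertible modulo
$\varphi$, the $m_\tau$ are the values of one polynomial in $k^{1/q}[t]$. We
have
\[
f(\tau)^6\varphi'(\tau)^4=m_\tau^6\,\varphi'(\tau)^{4q},
\]
and $\varphi'(\tau)^q,m_\tau^q\in k_s^*$ by Lemma~\ref{interpol}(1). By
Lemma~\ref{interpol}(2), $\rho$ exists if and only if $m_\tau^6\in k_s$ for
all $\tau$. As $\gcd(6,q)=2$, this is equivalent to $m_\tau^2\in k_s$, that
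is, to $m_\tau$ being separable over $k^{1/2}$. It remains to apply
Lemma~\ref{interpol}(2) with $\ell=k^{1/2}$.
\end{proof}

\subsection{Forms of the affine plane}

Saha proved that, over any field, a form of the affine plane admitting a
non-trivial action of $\mathbb G_a$ is a polynomial ring in one variable over
a form of the affine line (\cite{Sah}, Theorem~3.1). With Asanuma's theorem
he deduced a list of these surfaces for $p>2$. Theorem~\ref{main} gives the
remaining case.

\begin{corollary}\label{plane}
Up to isomorphism, the forms of the affine plane over $k$ which admit a
non-trivial $\mathbb G_a$-action are the polynomial rings $k[t^q,y,z][X]$,
where $y,z$ are attached to an admissible triple of level $q$.
\end{corollary}

\section{Presentations of Asanuma's type}\label{sect:tame}

\subsection{A criterion}

A form $A$ is \emph{defined over} a subfield $k_0\subseteq k$ if
$A\simeq A_0\otimes_{k_0}k$ for some form $A_0$ over $k_0$. We call a
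non-constant $y\in\kb[t]$ \emph{tame} if $y-y(\tau)$ vanishes to odd order at
$\tau$ for all $\tau\in\kb$. No condition is imposed at infinity.

\begin{theorem}\label{tame}
Let $A$ be a form in $\kb[t]$. The following properties are equivalent.
\begin{enumerate}[\rm (a)]
\item $A$ is isomorphic to one of the algebras \eqref{eq:tame}.
\item $A$ contains a tame polynomial.
\item The class of $\Omega_{A/k}$ is a square in $\Pic(A)$.
\item $A$ is defined over $k^2$.
\item $A$ is defined over $k^{2^n}$ for all $n\ge1$.
\end{enumerate}
Moreover, all the algebras \eqref{eq:tame} are forms.
\end{theorem}

\begin{proof}
We start with the last assertion. With the notation of \eqref{eq:tame}, put
$y=\varphi^3g$ and $z=\varphi g^{(q+1)/3}$. Then $z^3=g^qy\neq0$, so $z$ is
separable over $k(t^q,y)$. We have $y'=\varphi^2(\varphi g)'=\varphi^2$. At a
root $\tau$ of $\varphi$ we have $\varphi'(\tau)g(\tau)=1$, hence
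$z'(\tau)\ne0$. By Lemma~\ref{generate}, $k[t^q,y,z]$ is the unique form in
$\kb[t]$ containing $t^q$ and $y$.

If $k$ is finite, then $A$ is a polynomial ring and (a)--(e) all hold. So we
suppose that $k$ is infinite. The five properties depend only on the
isomorphism class of $A$.

(a) $\Longrightarrow$ (b). The critical points of $y=\varphi^3g$ are the roots
of $\varphi$, and $y$ vanishes there to order $3$.

(b) $\Longrightarrow$ (c). Let $y\in A$ be tame. Then $y'\neq0$. By
Proposition~\ref{rational}(2), the zeros of $dy$ on $\Spec A$ have separable
residue fields over $k$. So the order of $dy$ at such a point is equal to the
order of $y'$ at a geometric point above it, which is even. Thus the divisor
of $dy$ is twice a divisor.

(a) $\Longrightarrow$ (e). Let $A=k[t^q,y,z]$ be as above. Put $k_0=k^{4^n}$
and $Q=4^nq$. Then $k_0^{1/Q}=k^{1/q}$. By the first paragraph,
\[
A_0=k_0\bigl[\,t^Q,\ y,\ \varphi g^{(Q+1)/3}\,\bigr]
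\]
is a form over $k_0$ in $\kb[t]$, and
$A_0\otimes_{k_0}k=k[t^Q,y,\varphi g^{(Q+1)/3}]$ is the unique form over $k$
in $\kb[t]$ containing $t^Q$ and $y$. So it is equal to $A$.

(e) $\Longrightarrow$ (d) is clear.

(d) $\Longrightarrow$ (c). Write $A=A_0\otimes_{k^2}k$ and choose $y\in A_0$
whose critical points are all simple (Lemma~\ref{bertini}(1)). Let $\tau$ be
one of them. By Proposition~\ref{rational}(1) applied to $A_0$, for all
$a\in A_0$ the element $a(\tau)^2$ is separable over $k^2$. Hence $a(\tau)$
is separable over $k$. The zeros of $dy$ on $\Spec A$ therefore have
separable residue fields, and each of them has order $2$.

(c) $\Longrightarrow$ (a). Embed $A$ in $k^{1/2^n}[t]$ as in
\S\ref{sect:basic}, and choose $q=2\cdot4^m\ge2^{n+1}$. Fix an isomorphism
$L^{\otimes2}\simeq\Omega_{A/k}$. Since the units of $\kb[t]$ are squares,
$L\otimes_k\kb$ has a basis $e$ such that $e\otimes e$ corresponds to $dt$.
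Let $\varphi e\in L$ be given by Lemma~\ref{bertini}(2), and let
$I\subseteq A$ be the ideal of its zero scheme. Then
$I\otimes_k\kb=\varphi\kb[t]$ and $\varphi^2dt\in\Omega_{A/k}$.

The map $d\colon A\to\Omega_{A/k}$ is $k$-linear, and
$\varphi^2dt=d(t\varphi^2)$ lies in its image after extension to $\kb$. So
there exists $y\in A$ with $y'=\varphi^2$. In particular
$\varphi\in k^{1/q}[t]$. We have $y\in t\varphi^2+\kb[t^2]$, and by
Lemma~\ref{interpol}(3), $t$ is congruent modulo $\varphi$ to a polynomial in
$t^2$. Therefore, if $B=k[a^2\mid a\in A]$,
\[
y\in\kb[t^2]+\varphi^3\kb[t]=(B+I^3)\otimes_k\kb .
\]
It follows that $y\in B+I^3$. Subtracting an element of $B$ does not change
$y'$, so we can assume that $y=\varphi^3g$ with $g\in k^{1/q}[t]$. The equality
$y'=\varphi^2$ gives $(\varphi g)'=1$. As $A$ contains $t^q$ and $y$, the
first paragraph shows that it is the algebra \eqref{eq:tame}.
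\end{proof}

\begin{remark}
Let $A=k[t^q,y,z]$ be given by an admissible triple. The zeros of $dy$ are
the points with coordinates $(\tau^q,0,r_\tau(y))$, where $\varphi(\tau)=0$.
So if the $r_\tau(y)$ themselves are separable over $k$, and not only their
squares, then $A$ has the properties of Theorem~\ref{tame}.
\end{remark}

\subsection{A complete example}

\begin{example}\label{example}
Let $a\in k^*$ and $b\in k\setminus k^2$. Put $\alpha=a^{1/2}$ and
$\beta=b^{1/4}$. We take
\[
q=4,\qquad \varphi=t,\qquad f=\alpha+t+\beta t^2,\qquad
\rho=af^4=a(a^2+t^4+bt^8).
\]
The polynomial $\rho$ is divisible by $f$, and $\rho(0)=a^3=f(0)^6$. So the
triple is admissible.

\smallskip
(I) \emph{The generators.} We have $y=t^2f$, $w=f^3$ and
\[
H=\frac{f^6+t^2f^4+af^4}{t^4f^2}=\beta^2f^2,\qquad
z=(1+\beta t)^2f^3+bf^4y .
\]
As $bf^4\in k[t^4]$, the associated form is
\[
A=k\bigl[\,t^4,\ t^2f,\ (1+\beta t)^2f^3\,\bigr].
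\]

\smallskip
(II) \emph{The curve.} The field $\Frac(A)=k(t^4,y)$ contains
\[
v=\frac{y^2}{t^4}+a=t^2(1+\beta t)^2,\qquad
X=\frac{t^4}{v}=\frac{t^2}{(1+\beta t)^2},\qquad
W=\frac yv=\frac{f}{(1+\beta t)^2}.
\]
It is generated by $X$ and $W$, because $t^4=X^2/(1+bX^2)$ and $y=t^4W/X$. We
have $W^2=X+a+abX^2$. So $\Spec A$ is an open subset of the smooth conic
\[
C\colon\quad W^2=XZ+aZ^2+abX^2 .
\]
Its complement is the point $P$ corresponding to $t=\infty$. This point has
affine coordinates $(X,W)=(\beta^{-2},\beta^{-1})$, so it has degree $4$.

\smallskip
(III) \emph{The canonical class.} Suppose that $C(k)=\emptyset$. Then the
degree identifies $\Pic(C)$ with $2\Z$, hence $\Pic(A)$ with $2\Z/4\Z$. The
canonical class of $C$ has degree $-2$. So $\Omega_{A/k}$ is the non-trivial
element of $\Pic(A)\simeq\Z/2\Z$, and $A$ has none of the properties of
Theorem~\ref{tame}.

This happens for instance when $k=\F_2(b)$ and $a=1+1/b$. Indeed, with
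$W_1=W+X+Z$ and $Z_1=Z/b$, the equation of $C$ becomes
\[
W_1^2=b\,(X^2+XZ_1+Z_1^2).
\]
The form $X^2+XZ_1+Z_1^2$ is anisotropic over $\F_2$, so the right-hand side
has odd $b$-adic valuation unless $X=Z_1=0$.
\end{example}

\begin{remark}\label{conics}
Forms which are not of type \eqref{eq:tame} exist as soon as there is a
smooth conic $C$ over $k$ without rational points. This is the case over any
local or global field of characteristic $2$. Indeed, a rational line through
the strange point of $C$ is tangent to $C$, and so cuts out a point with
residue field $k_1=k(c^{1/2})$ for some $c\in k\setminus k^2$. Then
$C_{k_1}\simeq\PP^1_{k_1}$, and $C$ has a point $P$ with values in
$k_2=k(c^{1/4})$ which is not defined over $k_1$. The only fields between $k$
and $k_2$ are $k,k_1,k_2$. So $P$ is purely inseparable of degree $4$, and
$C\setminus\{P\}$ is a form to which the argument of
Example~\ref{example}(III) applies.
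\end{remark}

\section{Isomorphism classes}\label{sect:iso}

For a form $A$, put $A_1=k[a^2\mid a\in A]$. If $A\otimes_k\kb=\kb[t]$, then
$A_1\otimes_k\kb=\kb[t^2]$. So $A_1$ is a form, and $A$ is locally free of
rank $2$ over $A_1$. Squaring is an isomorphism $A\otimes_kk^{1/2}\to A_1$
over the isomorphism $k^{1/2}\to k$. Hence if $A$ has height $n\ge1$, then
$A_1$ has height $n-1$. To classify the forms, it is therefore enough to
classify the $A$'s with a given $A_1$. We use for this the standard
description of inseparable double covers by a line bundle and a section of
its square (see for instance \cite{Eke}).

\subsection{Derivations of a form}

Let $B$ be a form, write $B\otimes_k\kb=\kb[x]$, and let
$T=\Der_k(B)\subseteq\kb[x]\partial_x$. For $\delta=h\partial_x$ we have
$\delta\circ\delta=(\partial_xh)\,\delta$. Let
\[
E(B)=\{\delta\in T\mid \delta\ne0,\ \delta\circ\delta=\delta\}
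=\{h\partial_x\in T\mid \partial_xh=1\}.
\]

\begin{definition}
A \emph{square root of $T$} is a subset of the form
\[
S=\{\iota(m\otimes m)\mid m\in M\}\subseteq T,
\]
where $M$ is an invertible $B$-module and $\iota\colon M^{\otimes2}\to T$ is
an isomorphism. A \emph{marking of $B$} is a subset $\delta+S\subseteq T$,
where $\delta\in E(B)$ and $S$ is a square root of $T$.
\end{definition}

\begin{lemma}\label{markings}
Keep the above notation.
\begin{enumerate}[\rm (1)]
\item The set $E(B)$ is non-empty.
\item A square root $S$ is a subgroup of $T$, and $E(B)+S=E(B)$. It
determines the pair $(M,\iota)$ up to a unique isomorphism.
\item Square roots exist if and only if $B$ has the properties of
Theorem~\ref{tame}. They then form a torsor under an extension of
$\Pic(B)[2]$ by $k^*/k^{*2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\delta=h\partial_x\in T$ is non-zero, then $\delta\circ\delta\in T$,
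so $\partial_xh\in\Frac(B)\cap\kb[x]=B$. We get a $k$-linear map $T\to B$,
$h\partial_x\mapsto\partial_xh$. Its image contains $1$, because this is true
after extension to $\kb$.

(2) Using local bases of $M$, we see that $m\mapsto\iota(m\otimes m)$ is
additive and injective. It identifies $M$ with the group $S$, on which
$b\in B$ acts through multiplication by $b^2$. This determines $M$, and also
$\iota$ because the $m\otimes m$ generate $M^{\otimes2}$. The module
$M\otimes_k\kb$ has a basis $e$ with $\iota(e\otimes e)=\partial_x$. So the
elements of $S$ have the form $g^2\partial_x$, whence $E(B)+S=E(B)$.

(3) The first assertion holds because $T$ is the dual of $\Omega_{B/k}$. The
isomorphism classes of pairs $(M,\iota)$ are permuted simply transitively by
the group of classes of pairs $(N,\ N^{\otimes2}\simeq B)$. As $B^*=k^*$,
this group is an extension of $\Pic(B)[2]$ by $k^*/k^{*2}$.
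\end{proof}

\subsection{Classification}

Given $(M,\iota)$ and $\delta\in E(B)$, let $L$ be the dual of $M$. The
element $\iota^{-1}(\delta)\in M^{\otimes2}$ is a linear map
$L^{\otimes2}\to B$. We use it as the product of two elements of $L$. This
makes
\[
B[\sqrt\delta\,]:=B\oplus L
\]
into a $B$-algebra.

\begin{theorem}\label{classes}
The map $(B,\delta+S)\mapsto B[\sqrt\delta\,]$ is a bijection from the set of
isomorphism classes of forms endowed with a marking onto the set of
isomorphism classes of forms. Moreover $B[\sqrt\delta\,]_1=B$.
\end{theorem}

\begin{proof}
Let $A=B[\sqrt\delta\,]$. Choose a basis $e$ of $M\otimes_k\kb$ with
$\iota(e\otimes e)=\partial_x$, and let $\theta$ be the dual basis of
$L\otimes_k\kb$. We have $\delta=(x+g^2)\partial_x$ for some $g\in\kb[x]$, so
\begin{equation}\label{eq:theta}
\theta^2=x+g^2 .
\end{equation}
Hence $A\otimes_k\kb=\kb[t]$ with $t=\theta+g$ and $t^2=x$. So $A$ is a form.
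The inclusion $A_1\subseteq B$ is an equality, as one sees over $\kb$.

Conversely, let $A$ be a form and let $B=A_1$. Write $A\otimes_k\kb=\kb[t]$
and $x=t^2$. The $B$-module $L=A/B$ is invertible. Let $M$ be its dual. The
map
\[
A\to\Omega_{B/k},\qquad a\mapsto d(a^2),
\]
is additive, vanishes on $B$, and takes $ba$ to $b^2d(a^2)$ for $b\in B$. So
it induces a linear map $L^{\otimes2}\to\Omega_{B/k}$. Over $\kb$ the latter
takes $t\otimes t$ to $dx$, hence it is an isomorphism. Let
$\iota\colon M^{\otimes2}\to T$ be the inverse of its transpose, and let $S$
be the corresponding square root.

Choose a $B$-linear section $\sigma\colon L\to A$. As $L$ is locally
generated by one element and the squares of $A$ lie in $B$, the product of
two elements of $\sigma(L)$ belongs to $B$. This product is an element of
$M^{\otimes2}$. Denote its image under $\iota$ by $\delta_\sigma$. Over $\kb$
we have $\sigma(t)=t+g$ with $g\in\kb[x]$, so
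$\delta_\sigma=(x+g^2)\partial_x\in E(B)$. By construction
$A\simeq B[\sqrt{\delta_\sigma}\,]$. The other sections are the $\sigma+m$,
for $m\in M=\operatorname{Hom}_B(L,B)$, and
\[
\delta_{\sigma+m}=\delta_\sigma+\iota(m\otimes m).
\]
Thus the $\delta_\sigma$ run through a marking $\mathcal D(A)$ of $B$ which
is canonically attached to $A$, and $A\simeq B[\sqrt\delta\,]$ for every
$\delta\in\mathcal D(A)$.

It remains to check that $\mathcal D(B[\sqrt\delta\,])=\delta+S$. By
\eqref{eq:theta} we have $d(\theta^2)=dx$. So the above construction, applied
to $B[\sqrt\delta\,]$, gives back the pair $(M,\iota)$, and the obvious
section gives back $\delta$. This shows at the same time that the isomorphism
class of $B[\sqrt\delta\,]$ depends only on the marking, and that
$A\mapsto(A_1,\mathcal D(A))$ is the inverse of the map in the statement.
\end{proof}

\begin{example}
Let $B=k[x]$. The square roots of $T$ are the sets
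$\{cg^2\partial_x\mid g\in k[x]\}$ with $c\in k^*$, and $E(B)$ consists of
the $(x+G(x^2))\partial_x$, where $G$ is a polynomial over $k$. We find again
the equations $c\,\theta^2=x+G(x^2)$ of the forms of height at most one
(compare \cite{KM}).
\end{example}

\section{Algorithms}\label{sect:algo}

Both procedures below rest on the following remark. Let $g\in k^{1/q}[t]$ be
non-zero and without multiple roots. Then $t^q$ generates the algebra
$k^{1/q}[t]/(g)$. So for $P\in k^{1/q}[t]$, solving a linear system gives the
unique polynomial $C$ of degree $<\deg g$ such that $P\equiv C(t^q)$ modulo
$g$. Write $[P]_g=C(t^q)$. This is the polynomial used in the proof of
Lemma~\ref{interpol}(2). The roots of $g$ are not needed to compute it.

\subsection{Listing the forms}

\begin{enumerate}[\rm (1)]
\item Choose a power $q\ge4$ of $4$, a non-zero $\varphi\in k^{1/q}[t]$
without multiple roots, and $\mu\in k^{1/2}[t^q]$ prime to $\varphi$.
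\item Choose a solution $f$ of the linear system \eqref{eq:free}.
\item Put $\rho=[f^6\varphi'^{\,4}]_{f\varphi}$ and compute $y,z$ by
\eqref{eq:gens}.
\end{enumerate}
By Theorem~\ref{main} and Proposition~\ref{free}, the output $k[t^q,y,z]$ is
a form, and every form is obtained up to isomorphism.

\subsection{Finding a presentation of a given form}

Suppose that $k$ is infinite, and that a form $A$ in $\kb[t]$ is given by
generators in $k^{1/2^n}[t]$, with $n\geq1$. Let $q=2^{n+1}$.
\begin{enumerate}[\rm (1)]
\item Take enough monomials in the generators for their $\kb$-span to contain
$t,t^2,t^3$.
\item Choose a $k$-linear combination $y$ of these monomials such that $y'$
is prime to the second and the third Hasse derivatives of $y$. A general
combination is suitable, by the proof of Lemma~\ref{bertini}.
\item Let $\varphi$ be the square root of $y'$. Replace $y$ with
$y-[y]_\varphi$.
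\item Return $f=y/\varphi^2$, $\varphi$, and
$\rho=[f^6\varphi'^{\,4}]_{f\varphi}$.
\end{enumerate}
By the proof of Theorem~\ref{main}(2), this is an admissible triple of level
$q$ whose associated form is $A$.

\begin{thebibliography}{99}

\bibitem{Ach} R. Achet, \emph{Picard group of the forms of the affine line
and of the additive group}, arXiv:1610.02240.

\bibitem{Asa} T. Asanuma, \emph{Purely inseparable $k$-forms of affine
algebraic curves}, in: Affine algebraic geometry, Contemp. Math. {\bf 369},
Amer. Math. Soc., 2005, 31--46.

\bibitem{Eke} T. Ekedahl, \emph{Canonical models of surfaces of general type
in positive characteristic}, Publ. Math. IH\'ES {\bf 67} (1988), 97--144.

\bibitem{KM} T. Kambayashi and M. Miyanishi, \emph{On forms of the affine
line over a field}, Lectures in Mathematics, Kyoto University {\bf 10},
Kinokuniya, Tokyo, 1977.

\bibitem{KMT} T. Kambayashi, M. Miyanishi and M. Takeuchi, \emph{Unipotent
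algebraic groups}, Lecture Notes in Math. {\bf 414}, Springer, 1974.

\bibitem{KLW} K. S. Kedlaya, D. Litt and J. Witaszek, \emph{Tamely ramified
morphisms of curves and Belyi's theorem in positive characteristic},
arXiv:2010.01130.

\bibitem{Rus} P. Russell, \emph{Forms of the affine line and its additive
group}, Pacific J. Math. {\bf 32} (1970), 527--539.

\bibitem{Sah} D. Saha, \emph{On triviality of $\mathbb A^2$-forms admitting a
nontrivial $\mathbb G_a$-action}, arXiv:2603.26289.

\bibitem{Sch} S. Schr\"oer, \emph{The strong Franchetta conjecture in
arbitrary characteristics}, arXiv:math/0203186.

\bibitem{SY} Y. Sugiyama and S. Yasuda, \emph{Belyi's theorem in
characteristic two}, arXiv:1708.03036.

\end{thebibliography}

\end{document}
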